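\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,bm}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}\sigma}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dtau}{\,\mathrm{d}\tau}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Short proofs for nonisothermal Maxwell--Stefan systems]{A short proof of global existence and weak--strong uniqueness for nonisothermal Maxwell--Stefan systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The global existence theorem of Georgiadis and J\"ungel for Maxwell--Stefan equations with heat conduction is proved by a Galerkin argument. After a small multiple of the squared temperature is added to the entropy, a single test function gives all uniform estimates. No time discretization, higher-order regularization, or fixed-point argument is needed. The positivity of the densities follows from a scalar logarithmic estimate. The original statement requires a correction: the pressure cannot be prescribed to be uniform, and the conclusion forces two conditions on the initial densities. These conditions are shown to be necessary and sufficient. A short proof of the weak--strong uniqueness theorem is included.
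\end{abstract}

\maketitle

\section{Introduction}

Maxwell--Stefan equations model diffusion in a gas mixture by balancing driving forces against the friction between the species. If the temperature is unknown, they are coupled to the energy balance, and the coupling acts in both directions as soon as the molar masses differ. For this system, Georgiadis and J\"ungel \cite{GeJu24} stated a global existence theorem and a weak--strong uniqueness theorem. We give short, self-contained proofs of both. The existence statement has to be corrected, and we prove it for exactly those initial data for which its conclusion is possible. The main new ingredient is a modified entropy that makes the Galerkin method applicable.

\subsection{Model equations}

The unknowns are the mass densities $\bm\rho=(\rho_1,\ldots,\rho_n)$ and the temperature $\theta$. With the total density $\rho=\sum_{i=1}^n\rho_i$, they solve
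\begin{align}
 &\pa_t\rho_i+\diver J_i=0,\quad c_w\pa_t(\rho\theta)+\diver J_e=0
 &&\mbox{in }\Omega,\ t>0, \label{1.eq}\\
 &J_i\cdot\nu=0,\quad J_e\cdot\nu=\lambda(\theta-\theta_0)
 &&\mbox{on }\pa\Omega,\ t>0, \label{1.bc}\\
 &\rho_i(0)=\rho_i^0,\quad\theta(0)=\theta^0
 &&\mbox{in }\Omega, \label{1.ic}
\end{align}
for $i=1,\ldots,n$. Here $c_w$ is the heat capacity, $\theta_0$ the background temperature, and $\nu$ the outer unit normal. The mass fluxes $J_i=\rho_iu_i$ obey the Maxwell--Stefan relations
\begin{equation}\label{1.ms}
 -\theta\sum_{j=1}^nb_{ij}\rho_i\rho_j(u_i-u_j)
 =\frac{\na(\rho_i\theta)}{m_i}-\frac{\rho_i}{\rho}\na p,\qquad\sum_{i=1}^nJ_i=0,
\end{equation}
where $m_i$ are the molar masses and $p=\theta\sum_{i=1}^n\rho_i/m_i$ is the pressure. Solving \eqref{1.ms} with the Bott--Duffin inverse $M^{BD}(\bm\rho)$, which is defined in Section \ref{sec.inv}, gives the first of the flux formulas
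\begin{equation}\label{1.flux}
 J_i=-\sqrt{\rho_i}\sum_{j=1}^nM_{ij}^{BD}F_j,\qquad
 J_e=-\kappa\na\theta+\theta\sum_{i=1}^n\frac{J_i}{m_i}.
\end{equation}
In these formulas, $\kappa$ is the heat conductivity and
\begin{equation}\label{1.F}
 F_j=\frac{1}{m_j}\big(2\na\sqrt{\rho_j}+\sqrt{\rho_j}\,\na\log\theta\big).
\end{equation}
The fluxes \eqref{1.flux} are those of \cite[Section 3.3]{GeJu24}. All our references to statements in \cite{GeJu24} concern its arXiv version of March 2023.

\subsection{State of the art}

For constant temperature, local strong solutions were constructed in \cite{Bot11,HMPW17} and global weak solutions in \cite{JuSt13}. The last work uses entropy variables to obtain bounded densities, a technique that appears in \cite{BDPS10} and is developed in \cite{Jue15}. Weak--strong uniqueness is due to \cite{HJT22}, and the renormalization of weak solutions is studied in \cite{BGT25,GKT23}. Global strong solutions for three species were recently obtained in \cite{Bot26}.

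Helmer and J\"ungel \cite{HeJu21} proved global existence for a related heat-conducting model, and their scheme is adapted to \eqref{1.eq}--\eqref{1.F} in \cite{GeJu24}. It combines an implicit Euler discretization with fourth-order, $4$-Laplacian, and zeroth-order regularizations. The discrete problem is linearized and solved by the Lax--Milgram and Leray--Schauder theorems, and the limit relies on a discrete Aubin--Lions lemma. We know of no other existence proof for this system. The recent work \cite{Geo26} on degenerate conductivities takes the theorem of \cite{GeJu24} as its starting point.

Several of our tools are borrowed. The entropy estimate and the estimate for $\theta^2$ occur, as two separate steps, in \cite{GeJu24,HeJu21}, and the Bott--Duffin inversion is taken from \cite{HJT22}. Galerkin approximations in the dual variable go back at least to Alt and Luckhaus \cite{AlLu83}; a space-time version for cross-diffusion systems is given in \cite{BPS22}. Our compactness argument is the one used by Hopf \cite{Hop51} for the Navier--Stokes equations, and the positivity proof adapts the logarithmic estimate of Nash \cite{Nas58}.

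\subsection{Main results}

Our hypotheses are those of \cite{GeJu24}. We write $\Omega_T=\Omega\times(0,T)$ and $\R_+=[0,\infty)$.
\begin{itemize}
\item[(A1)] Domain: $\Omega\subset\R^3$ is a bounded, connected Lipschitz domain, and $T>0$.
\item[(A2)] Data: $\rho_i^0,\theta^0\in L^\infty(\Omega)$, $\rho_i^0\ge0$, $\inf_\Omega\theta^0>0$, and $0<\rho_*\le\sum_{i=1}^n\rho_i^0\le\rho^*$ for some constants $\rho_*,\rho^*$.
\item[(A3)] Coefficients: $b_{ij}=b_{ji}$, $m_i$, $c_w$, $\theta_0$ are positive constants, and $\lambda\ge0$.
\item[(A4)] Heat conductivity: $\kappa=\kappa(\bm\rho,\theta)$ is continuous on $\R_+^n\times\R_+$, and $c_\kappa(1+\theta^2)\le\kappa\le C_\kappa(1+\theta^2)$ with constants $c_\kappa,C_\kappa>0$.
\end{itemize}

We call $(\bm\rho,\theta)$ a {\em weak solution} if $\rho_i>0$ and $\theta>0$ a.e.\ in $\Omega_T$,
\begin{align*}
 &\sqrt{\rho_i}\in L^\infty(\Omega_T)\cap C^0([0,T];L^2(\Omega))\cap L^2(0,T;H^1(\Omega)),\quad
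 \pa_t\rho_i\in L^2(0,T;H^1(\Omega)^*),\\
 &\theta\in C_w^0([0,T];L^2(\Omega)),\quad\theta,\ \theta^2,\ \log\theta\in L^2(0,T;H^1(\Omega)),\\
 &\pa_t(\rho\theta)\in L^{16/11}(0,T;W^{1,16/5}(\Omega)^*),
\end{align*}
the initial conditions \eqref{1.ic} hold, and the fluxes \eqref{1.flux} satisfy
\begin{align}
 \int_0^T\langle\pa_t\rho_i,\phi_i\rangle\dt&=\int_0^T\!\!\int_\Omega J_i\cdot\na\phi_i\dx\dt,\quad i=1,\ldots,n, \label{1.wmass}\\
 c_w\int_0^T\langle\pa_t(\rho\theta),\phi_0\rangle\dt&=\int_0^T\!\!\int_\Omega J_e\cdot\na\phi_0\dx\dt
 +\lambda\int_0^T\!\!\int_{\pa\Omega}(\theta_0-\theta)\phi_0\ds\dt \label{1.wenergy}
\end{align}
for all $\phi_i\in L^2(0,T;H^1(\Omega))$ and $\phi_0\in L^{16/5}(0,T;W^{1,16/5}(\Omega))$.

\begin{theorem}[Existence of weak solutions]\label{thm.ex}
Under Assumptions (A1)--(A4), a weak solution exists if and only if
\begin{equation}\label{1.cond}
 \sum_{i=1}^n\rho_i^0\in H^1(\Omega)\qquad\mbox{and}\qquad\int_\Omega\rho_i^0\dx>0\quad\mbox{for }i=1,\ldots,n.
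\end{equation}
\end{theorem}

This differs from \cite[Theorem 1]{GeJu24} in three respects. The first two are forced, since that theorem is false as printed.
\begin{itemize}
\item[(i)] Condition \eqref{1.cond} is not stated in \cite{GeJu24}, but it follows from the conclusion there (Lemma \ref{lem.nec}). Thus no admissible datum is lost. The individual densities $\rho_i^0$ may be discontinuous and may vanish on sets of positive measure.
\item[(ii)] The model in \cite{GeJu24} lists $\na p=0$ as a further equation, although it is not part of the weak formulation in the theorem. In general it cannot hold, even for constant data (Remark \ref{rem.p}).
\item[(iii)] We have corrected misprints in the displayed weak formulation. Also, the space $W^{1,16/5}(\Omega)^*$, which corresponds to the bound $J_e\in L^{16/11}(\Omega_T)$ and is used for the duality pairing in \cite{GeJu24}, is written as $W^{1,16/11}(\Omega)^*$ in the list of regularity properties there.
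\end{itemize}

We explain the idea of the proof. The known estimates come from testing the energy balance once with $-1/\theta$ and once with $\theta$. A Galerkin space cannot be expected to contain both functions, and the constraint $-1/\theta<0$ is not linear. Both obstacles disappear if we use
$$
 w_0=\gamma\theta-\frac1\theta
$$
as the unknown, with a small fixed $\gamma>0$. The map $\theta\mapsto w_0$ is a bijection from $(0,\infty)$ onto $\R$, and it is the derivative of the convex function $\gamma\theta^2/2-\log\theta$. The dissipation of the corresponding entropy controls all gradients that we need (Lemma \ref{lem.diss}). Hence it suffices to solve an ordinary differential equation for polynomial entropy variables, to test it with its own solution, and to pass to one limit. Afterwards, we show that $\rho_i>0$ by reading the $i$th mass balance as a scalar drift-diffusion equation.

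The second result contains \cite[Theorem 2]{GeJu24}, where $\na\bar p=0$ is part of the model.

\begin{theorem}[Weak--strong uniqueness]\label{thm.wsu}
Assume (A1)--(A4), $\lambda=0$, and that $\kappa$ is locally Lipschitz continuous. Let $(\bm\rho,\theta)$ and $(\bar{\bm\rho},\bar\theta)$ be weak solutions with the same initial data. If
$$
 \theta,\ \bar\theta,\ 1/\bar\theta,\ |\na\log\bar\theta|,\ |\na\bar p|,\ |\bar u_1|,\ldots,|\bar u_n|\in L^\infty(\Omega_T),
$$
then the two solutions coincide.
\end{theorem}

The proof uses the relative entropy of \cite{GeJu24}. We differentiate it directly, so neither solution has to satisfy an entropy inequality or to arise from a particular approximation.

Section \ref{sec.model} justifies items (i) and (ii). The algebraic facts and the entropy are introduced in Section \ref{sec.prep}. Theorems \ref{thm.ex} and \ref{thm.wsu} are proved in Sections \ref{sec.ex} and \ref{sec.wsu}, respectively.

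\section{Modeling}\label{sec.model}

The constraint $\sum_iJ_i=0$ freezes the total density, so diffusion cannot smooth it. This gives the ``only if'' part of Theorem \ref{thm.ex}.

\begin{lemma}\label{lem.nec}
Every weak solution satisfies $\rho(t)=\sum_i\rho_i^0$ and $\int_\Omega\rho_i(t)\dx=\int_\Omega\rho_i^0\dx$ for all $t$. Moreover, its initial data satisfy \eqref{1.cond}.
\end{lemma}

\begin{proof}
For the two identities, sum \eqref{1.wmass} over $i$ with a common test function, and use test functions that are constant in $x$. Since $\sqrt{\rho_i}$ is bounded and lies in $L^2(0,T;H^1(\Omega))$, so does $\rho$. As $\rho$ is independent of time, $\rho\in H^1(\Omega)$. Finally, $\rho_i>0$ a.e.\ implies that the mass of $\rho_i$ is positive.
\end{proof}

For example, the data $\rho_i^0=1+\mathbf{1}_B$, with a ball $B\Subset\Omega$, satisfy (A2) but admit no weak solution. From now on, $\rho=\rho(x)$ denotes the given function $\sum_i\rho_i^0$.

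\begin{remark}[The pressure]\label{rem.p}\rm
The right-hand side of \eqref{1.ms} is the general driving force from \cite{BoDr15} and \cite[Section 2]{GeJu24}. In \cite{GeJu24}, its pressure term is dropped and $\na p=0$ is imposed. Dropping the term does not affect \eqref{1.flux}, because $M^{BD}$ annihilates it. Imposing $\na p=0$, however, overdetermines the system.

Indeed, let $m_i=1$, $\rho_i^0=1/n$, $\lambda>0$, and let $\theta^0\neq\theta_0$ be constant. Then $p=\theta$. If $\na p=0$, then $\theta$ depends only on $t$, and $J_e=0$. Test functions with compact support in $\Omega$ show that $\theta\equiv\theta^0$. Now $\phi_0=1$ in \eqref{1.wenergy} gives $\theta^0=\theta_0$, a contradiction.

In \cite[Section 4.3]{GeJu24}, the identity $\na p=0$ is used to bound $\na\sqrt{\rho_i}$. We use $\rho\in H^1(\Omega)$ instead.
\qed\end{remark}

\section{Preparations}\label{sec.prep}

\subsection{Inversion of the Maxwell--Stefan system}\label{sec.inv}

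Let $\bm\rho\in\R_+^n$ with $\rho_*\le\rho\le\rho^*$, and write $\sqrt{\bm\rho}=(\sqrt{\rho_i})_{i=1}^n$. We define the symmetric matrices
$$
 M_{ij}=\delta_{ij}\sum_{k=1}^nb_{ik}\rho_k-b_{ij}\sqrt{\rho_i\rho_j},\qquad
 P_{ij}=\delta_{ij}-\frac{\sqrt{\rho_i\rho_j}}{\rho}.
$$
Then $M\sqrt{\bm\rho}=0$, and $P$ is the orthogonal projection onto $L=\{\sqrt{\bm\rho}\}^\perp$. We have
$$
 \bm z^TM\bm z=\frac12\sum_{i,j=1}^nb_{ij}|\sqrt{\rho_j}z_i-\sqrt{\rho_i}z_j|^2,
$$
and the same expression with all $b_{ij}$ replaced by one equals $\rho|P\bm z|^2$. Therefore, with $b_*=\min b_{ij}$ and $b^*=\max b_{ij}$,
\begin{equation}\label{3.M}
 b_*\rho|P\bm z|^2\le\bm z^TM\bm z\le b^*\rho|P\bm z|^2.
\end{equation}
So $M$ is invertible on $L$. The Bott--Duffin inverse $M^{BD}=P(M+I-P)^{-1}$ equals this inverse on $L$ and vanishes on $L^\perp$. It is symmetric and continuous in $\bm\rho$, and
\begin{equation}\label{3.BD}
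 MM^{BD}=P,\qquad\bm z^TM^{BD}\bm z\ge\mu|P\bm z|^2,\qquad|M^{BD}\bm z|\le\frac{|P\bm z|}{b_*\rho_*},
\end{equation}
where $\mu=1/(b^*\rho^*)$. We apply these matrices to $\bm z\in(\R^3)^n$ in each space direction separately.

The vector $\bm F=(F_1,\ldots,F_n)$ from \eqref{1.F} splits as
\begin{equation}\label{3.xi}
 \bm F=P\bm F+\sqrt{\bm\rho}\,\xi,\qquad\xi=\frac1\rho\sum_{j=1}^n\sqrt{\rho_j}F_j=\frac{\na p}{\rho\theta}.
\end{equation}
Define $J_i$ by \eqref{1.flux}. Since $M^{BD}\bm F\in L$, we have $\sum_iJ_i=0$. Multiplying the $i$th row of $MM^{BD}\bm F=P\bm F$ by $-\sqrt{\rho_i}$, we recover \eqref{1.ms} in the form
\begin{equation}\label{3.ms}
 \sum_{j=1}^nb_{ij}(\rho_jJ_i-\rho_iJ_j)=\rho_i\xi-\frac{1}{m_i}(\na\rho_i+\rho_i\na\log\theta).
\end{equation}

\subsection{Entropy dissipation}

The following pointwise inequality is the source of all uniform estimates. It also fixes the value of $\gamma$.

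\begin{lemma}\label{lem.diss}
There are $\gamma,c,C>0$, depending only on the constants in (A2)--(A4), with the following property. If $\log\rho_i,\log\theta\in H^1(\Omega)\cap L^\infty(\Omega)$ and $\sum_i\rho_i=\rho$, then
$$
 D:=-\sum_{i=1}^n\frac{J_i}{m_i}\cdot\na\log\rho_i-J_e\cdot\na\Big(\gamma\theta-\frac1\theta\Big)
$$
satisfies, a.e.\ in $\Omega$,
$$
 D\ge c\bigg(\sum_{i=1}^n|\na\sqrt{\rho_i}|^2+|\na\log\theta|^2+|\na\theta|^2+|\na\theta^2|^2\bigg)-C|\na\rho|^2.
$$
\end{lemma}

\begin{proof}
Set $\widehat J=\sum_iJ_i/m_i$. By \eqref{3.BD}, $|\widehat J|\le C_0|P\bm F|$ for some $C_0>0$. We insert $J_e=-\kappa\na\theta+\theta\widehat J$ and use $\na\log(\rho_i\theta)=m_iF_i/\sqrt{\rho_i}$:
$$
 D=\bm F^TM^{BD}\bm F+\kappa|\na\log\theta|^2+\gamma\kappa|\na\theta|^2-\gamma\theta\widehat J\cdot\na\theta.
$$
By Young's inequality, $|\theta\widehat J\cdot\na\theta|\le\frac{c_\kappa}{2}\theta^2|\na\theta|^2+\frac{C_0^2}{2c_\kappa}|P\bm F|^2$. With $\gamma=\mu c_\kappa/C_0^2$, it follows from \eqref{3.BD} and (A4) that
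$$
 D\ge\frac\mu2|P\bm F|^2+c_\kappa|\na\log\theta|^2+\frac{\gamma c_\kappa}{2}(1+\theta^2)|\na\theta|^2.
$$
It remains to control the component $\xi$ of $\bm F$. Multiply the $i$th row of \eqref{3.xi} by $m_i\sqrt{\rho_i}$ and sum over $i$:
$$
 \na\rho+\rho\na\log\theta=\sum_{i=1}^nm_i\sqrt{\rho_i}(P\bm F)_i+\xi\sum_{i=1}^nm_i\rho_i.
$$
Since $\sum_im_i\rho_i\ge\rho_*\min_im_i$, this bounds $|\xi|$, hence $|\bm F|$, and hence $|\na\sqrt{\rho_i}|$ by a multiple of $|P\bm F|+|\na\log\theta|+|\na\rho|$.
\end{proof}

\subsection{Entropy variables}

We collect the conserved quantities in $\bm U=(E,\rho_1,\ldots,\rho_n)$, where $E=c_w\rho\theta$, and we write $J_0=J_e$. Regarding $\rho$ as a parameter, we define the modified entropy density
$$
 h(\bm U)=\sum_{i=1}^n\frac{\rho_i}{m_i}(\log\rho_i-1)+c_w\rho\Big(\frac\gamma2\theta^2-\log\theta\Big).
$$
It is convex on $(0,\infty)\times\R_+^n$, and
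\begin{equation}\label{3.low}
 h(\bm U)\ge c(\theta^2+|\log\theta|)-C
\end{equation}
with constants that are uniform for $\rho\in[\rho_*,\rho^*]$.

Given $\bm w=(w_0,\ldots,w_n)\in\R^{n+1}$, we determine $\theta>0$ and $s\in\R$ from
$$
 \gamma\theta-\frac1\theta=w_0,\qquad\sum_{i=1}^ne^{m_i(w_i-s)}=\rho,
$$
and we set $\rho_i=e^{m_i(w_i-s)}$. The left-hand sides are bijections $(0,\infty)\to\R$ in $\theta$ and $\R\to(0,\infty)$ in $s$, with nonvanishing derivatives. This defines a state $\bm U(\bm w)$ that is smooth in $(\bm w,\rho)$ and satisfies $\theta>0$, $\rho_i>0$, and $\sum_i\rho_i=\rho$.

At this state, $\pa h/\pa E=w_0$ and $\pa h/\pa\rho_i=m_i^{-1}\log\rho_i=w_i-s$. The shift $s$ drops out whenever it multiplies a vector whose $n$ mass components sum to zero. Thus, by convexity,
\begin{equation}\label{3.conv}
 h(\bm U')\ge h(\bm U(\bm w))+\bm w\cdot(\bm U'-\bm U(\bm w))
\end{equation}
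for all states $\bm U'$ with $\sum_i\rho_i'=\rho$. For the same reason, if $\bm w$ depends on $(x,t)$,
\begin{equation}\label{3.id}
 \bm w\cdot\pa_t\bm U(\bm w)=\pa_th(\bm U(\bm w)),\qquad-\sum_{i=0}^nJ_i\cdot\na w_i=D.
\end{equation}

\subsection{Chain rule}\label{sec.chain}

We recall a standard fact. Let $\omega\in L^\infty(\Omega)$ with $\inf\omega>0$, and let $f\in L^2(0,T;H^1(\Omega;\R^k))$ with $\pa_t(\omega f)\in L^2(0,T;H^1(\Omega;\R^k)^*)$. Then $f$ is continuous on $[0,T]$ with values in $L^2(\Omega;\R^k)$; see \cite[Chapter III, Lemma 1.2]{Tem77}, applied with the pivot space $L^2(\Omega;\omega\dx)$. If $f$ takes values in a compact box near which $\Phi$ is smooth, then $\int_\Omega\omega\Phi(f)\dx$ is absolutely continuous in time, and
\begin{equation}\label{3.chain}
 \ddt\int_\Omega\omega\Phi(f)\dx=\langle\pa_t(\omega f),\Phi'(f)\rangle.
\end{equation}
Indeed, \eqref{3.chain} holds for time mollifications $f_\eta$ of $f$, and $\Phi'(f_\eta)\to\Phi'(f)$ in $L^2_{\rm loc}(0,T;H^1(\Omega;\R^k))$.

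\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

In view of Lemma \ref{lem.nec}, it remains to construct a solution when \eqref{1.cond} holds. The constants $c,C>0$ below are independent of the approximation parameter $N\ge1$.

\subsection{Solution of the approximate problem}

Let $V_N$ be the space of polynomial maps $\Omega\to\R^{n+1}$ of degree at most $N$. We equip it with the $L^2(\Omega)$ product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and we denote the orthogonal projection onto $V_N$ by $\Pi_N$. Since $\Omega$ is Lipschitz, polynomials are dense in $W^{1,q}(\Omega)$ for $1\le q<\infty$.

Let $\bm w\in V_N$. Because $\rho\in H^1(\Omega)$, the state $\bm U(\bm w)$ satisfies the hypotheses of Lemma \ref{lem.diss}, and its fluxes $J_0,\ldots,J_n\in L^2(\Omega)$ depend continuously on $\bm w$. We define $\Lambda,\Gamma:V_N\to V_N$ by $\Lambda(\bm w)=\Pi_N\bm U(\bm w)+\bm w/N$ and
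$$
 (\Gamma(\bm w),\bm\phi)=\sum_{i=0}^n\int_\Omega J_i\cdot\na\phi_i\dx+\lambda\int_{\pa\Omega}(\theta_0-\theta)\phi_0\ds
 \quad\mbox{for }\bm\phi\in V_N.
$$
With $\bm U^0=(c_w\rho\theta^0,\rho_1^0,\ldots,\rho_n^0)$, the approximate problem is
\begin{equation}\label{4.ode}
 \ddt\Lambda(\bm w)=\Gamma(\bm w),\qquad\Lambda(\bm w(0))=\Pi_N\bm U^0.
\end{equation}

Adding two instances of \eqref{3.conv} shows that $\bm U(\cdot)$ is monotone. Hence the $C^1$ map $\Lambda$ satisfies $(\Lambda(\bm w)-\Lambda(\bm w'),\bm w-\bm w')\ge\|\bm w-\bm w'\|^2/N$. It is therefore injective, its derivative is invertible, and its range is both closed and open. So $\Lambda$ is a $C^1$ diffeomorphism of $V_N$. By Peano's theorem, applied to the unknown $\Lambda(\bm w)$, problem \eqref{4.ode} has a local $C^1$ solution, which can be continued as long as it stays bounded.

\subsection{Uniform estimates}

We test \eqref{4.ode} with $\bm w$ and use \eqref{3.id}:
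$$
 \ddt\int_\Omega\bigg(h(\bm U(\bm w))+\frac{|\bm w|^2}{2N}\bigg)\dx+\int_\Omega D\dx
 =\lambda\int_{\pa\Omega}(\theta_0-\theta)\Big(\gamma\theta-\frac1\theta\Big)\ds.
$$
The boundary integrand is at most $\gamma\theta_0^2/4+1$. At $t=0$, we have $(\bm w,\bm U^0-\bm U(\bm w))=\|\bm w\|^2/N$, so \eqref{3.conv} and (A2) yield
$$
 \int_\Omega h(\bm U(\bm w(0)))\dx+\frac{\|\bm w(0)\|^2}{N}\le\int_\Omega h(\bm U^0)\dx\le C.
$$
We integrate in time and apply \eqref{3.low} and Lemma \ref{lem.diss}. On the interval of existence within $[0,T]$, this gives
\begin{multline}\label{4.est}
 \int_\Omega\bigg(\theta^2+|\log\theta|+\frac{|\bm w|^2}{N}\bigg)(t)\dx\\
 +\int_0^t\!\!\int_\Omega\bigg(\sum_{i=1}^n|\na\sqrt{\rho_i}|^2+|\na\log\theta|^2+|\na\theta|^2+|\na\theta^2|^2\bigg)\dx\dtau\le C.
\end{multline}
In particular, $\bm w$ stays bounded, and the solution exists on $[0,T]$. We mark it, its state, and its fluxes with a superscript $N$.

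By \eqref{4.est}, $0<\rho_i^N\le\rho^*$, and the Poincar\'e--Wirtinger inequality,
\begin{equation}\label{4.H1}
 (\rho_i^N)^{1/2},\ \rho_i^N,\ \log\theta^N,\ \theta^N,\ (\theta^N)^2\quad\mbox{are bounded in }L^2(0,T;H^1(\Omega)).
\end{equation}
The inequality $\|f\|_{L^{8/3}}^{8/3}\le\|f\|_{L^1}^{2/3}\|f\|_{L^6}^2$ for $f=(\theta^N)^2$ and the embedding $H^1(\Omega)\hookrightarrow L^6(\Omega)$ then bound $\theta^N$ in $L^{16/3}(\Omega_T)$.

Since $\kappa\na\theta=\frac{\kappa}{1+\theta^2}(\na\theta+\frac\theta2\na\theta^2)$, each flux in \eqref{1.flux} is a finite sum of terms
\begin{equation}\label{4.form}
 a(\bm\rho,\theta)\na g,\qquad g\in\{\sqrt{\rho_1},\ldots,\sqrt{\rho_n},\log\theta,\theta,\theta^2\}.
\end{equation}
The coefficients $a$ are continuous. They are bounded in the case of $J_1,\ldots,J_n$, and $|a|\le C(1+\theta)$ in the case of $J_0$. Consequently, $J_1^N,\ldots,J_n^N$ are bounded in $L^2(\Omega_T)$, and $J_0^N$ is bounded in $L^{16/11}(\Omega_T)$, as $\frac{3}{16}+\frac12=\frac{11}{16}$.

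\subsection{The limit $N\to\infty$}

We pass to a subsequence along which the functions in \eqref{4.H1} and the fluxes converge weakly in these spaces. For a polynomial $\bm\phi$, $N\ge\deg\bm\phi$, and $t\in[0,T]$, equation \eqref{4.ode} gives
\begin{multline}\label{4.int}
 \bigg(\bm U^N(t)+\frac{\bm w^N(t)}{N}-\bm U^0,\bm\phi\bigg)\\
 =\sum_{i=0}^n\int_0^t\!\!\int_\Omega J_i^N\cdot\na\phi_i\dx\dtau
 +\lambda\int_0^t\!\!\int_{\pa\Omega}(\theta_0-\theta^N)\phi_0\ds\dtau.
\end{multline}
The right-hand side converges for every $t$ to a continuous function of $t$. By \eqref{4.est}, $\|\bm w^N(t)/N\|\le CN^{-1/2}$ and $\|\bm U^N(t)\|\le C$. Hence $\bm U^N(t)$ converges weakly in $L^2(\Omega)$ for every $t$. The limit $\bm U=(c_w\rho\theta,\rho_1,\ldots,\rho_n)$ is weakly continuous in time, with $\bm U(0)=\bm U^0$, $\rho_i\ge0$, and $\sum_i\rho_i=\rho$.

Let $f^N$ stand for $\rho_i^N$ or $\theta^N$, and let $f$ be its limit. The embedding $L^2(\Omega)\hookrightarrow H^1(\Omega)^*$ is compact, so $f^N\to f$ in $L^2(0,T;H^1(\Omega)^*)$ by dominated convergence. Together with \eqref{4.H1}, this shows that
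$$
 \|f^N-f\|_{L^2(\Omega_T)}^2\le\|f^N-f\|_{L^2(0,T;H^1(\Omega))}\|f^N-f\|_{L^2(0,T;H^1(\Omega)^*)}\to0.
$$
We may thus assume that $\rho_i^N\to\rho_i$ and $\theta^N\to\theta$ a.e. Fatou's lemma gives $\log\theta\in L^2(\Omega_T)$, so $\theta>0$ a.e. The weak limits of the functions in \eqref{4.H1} are then $\sqrt{\rho_i}$, $\rho_i$, $\log\theta$, $\theta$, and $\theta^2$.

The coefficients in \eqref{4.form} converge a.e.\ and are bounded in $L^{16/3}(\Omega_T)$, so they converge strongly in $L^2(\Omega_T)$. The gradients converge weakly in $L^2(\Omega_T)$. Therefore, the weak limits of the fluxes are given by \eqref{1.flux}.

By density, the limit of \eqref{4.int} holds for all $\phi_1,\ldots,\phi_n\in H^1(\Omega)$ and $\phi_0\in W^{1,16/5}(\Omega)$. As $J_i\in L^2(\Omega_T)$ and $J_e\in L^{16/11}(\Omega_T)$, we obtain the required regularity of $\pa_t\rho_i$ and $\pa_t(\rho\theta)$, together with \eqref{1.wmass}--\eqref{1.wenergy}. By Section \ref{sec.chain}, $\rho_i\in C^0([0,T];L^2(\Omega))$. The same is true for $\sqrt{\rho_i}$, because $|\sqrt x-\sqrt y|^2\le|x-y|$.

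\subsection{Positivity of the densities}

It remains to prove that $\rho_i>0$ a.e. Fix $i$ and set $\beta=\sum_jb_{ij}\rho_j\in[b_*\rho_*,b^*\rho^*]$. Solving \eqref{3.ms} for $J_i$, we find that
$$
 J_i=-\frac{\na\rho_i}{m_i\beta}+\rho_iW,\qquad
 W=\frac1\beta\bigg(\xi-\frac{\na\log\theta}{m_i}+\sum_{j=1}^nb_{ij}J_j\bigg)\in L^2(\Omega_T).
$$
For $0<\delta<1$, let
$$
 g=\log\frac{\rho^*+1}{\rho_i+\delta}\ge0,\qquad G(t)=\int_\Omega g(t)\dx.
$$
The chain rule \eqref{3.chain}, equation \eqref{1.wmass}, and Young's inequality give
$$
 G'=-\int_\Omega\bigg(\frac{|\na g|^2}{m_i\beta}+\frac{\rho_i}{\rho_i+\delta}W\cdot\na g\bigg)\dx
 \le-c\|\na g\|^2+C\|W\|^2.
$$
Here and below, the constants do not depend on $\delta$. The mass of $\rho_i$ is conserved, and $\rho_ig\le\rho^*+1$. Hence, by the Poincar\'e--Wirtinger inequality,
$$
 \frac{G}{|\Omega|}\int_\Omega\rho_i^0\dx=\int_\Omega\rho_ig\dx+\int_\Omega\rho_i\bigg(\frac{G}{|\Omega|}-g\bigg)\dx\le C(1+\|\na g\|).
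$$
Since the mass is positive by \eqref{1.cond}, we infer that $G'+cG^2\le C(1+\|W\|^2)$. Using $2tG-ct^2G^2\le1/c$, we obtain
$$
 (t^2G)'\le\frac1c+CT^2(1+\|W\|^2).
$$
Thus $t^2G(t)\le C$, whatever the size of $G(0)$. Letting $\delta\to0$, monotone convergence shows that $\log\rho_i(t)\in L^1(\Omega)$ for every $t\in(0,T]$. In particular, $\rho_i>0$ a.e., and Theorem \ref{thm.ex} is proved.
\qed

\section{Proof of Theorem \ref{thm.wsu}}\label{sec.wsu}

By Lemma \ref{lem.nec}, both solutions have the total density $\rho$. We write $\na\log\rho_i$ for $\na\rho_i/\rho_i$. Dividing \eqref{3.ms} by $\rho_i$ gives
\begin{equation}\label{5.ms}
 \frac{1}{m_i}\na\log(\rho_i\theta)=\xi-\sum_{j=1}^nb_{ij}\rho_j(u_i-u_j).
\end{equation}
For the second solution, \eqref{5.ms} and our hypotheses show that $\na\log\bar\rho_i$ is bounded. So the oscillation of $\log(\bar\rho_i(t)+\delta)$ over $\Omega$ is bounded uniformly in $t$ and $\delta>0$. Since the mass of $\bar\rho_i$ is a positive constant, $\bar\rho_i\ge c>0$ in $\Omega_T$. Moreover, the temperatures are bounded, so $J_e,\bar J_e\in L^2(\Omega_T)$, and \eqref{1.wenergy} extends to test functions in $L^2(0,T;H^1(\Omega))$.

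With $\zeta=\theta/\bar\theta$, the relative entropy is
$$
 H=\int_\Omega\bigg\{\sum_{i=1}^n\frac{1}{m_i}\bigg(\rho_i\log\frac{\rho_i}{\bar\rho_i}-\rho_i+\bar\rho_i\bigg)+c_w\rho(\zeta-1-\log\zeta)\bigg\}\dx.
$$

\begin{lemma}[Relative entropy inequality]\label{lem.rel}
We have $H(t)\le\int_0^t\int_\Omega R\dx\dtau$, where
$$
 R=\sum_{i=1}^n\frac{\rho_i}{m_i}(u_i-\bar u_i)\cdot\na\log\frac{\rho_i}{\bar\rho_i}
 +J_e\cdot\na\bigg(\frac{1}{\bar\theta}-\frac1\theta\bigg)+\bar J_e\cdot\na\frac{1-\zeta}{\bar\theta}.
$$
\end{lemma}

\begin{proof}
Let $H_\delta$ arise from $H$ by replacing $\rho_i$ and $\theta$ with $\rho_i+\delta$ and $\theta+\delta$, while the weight $c_w\rho$ is kept. We apply \eqref{3.chain} to $(\rho_i,\bar\rho_i)$ with $\omega=1$ and to $(\theta,\bar\theta)$ with $\omega=c_w\rho$. This yields
\begin{align*}
 H_\delta'&=\int_\Omega\sum_{i=1}^n\frac{1}{m_i}\bigg(J_i\cdot\na\log\frac{\rho_i+\delta}{\bar\rho_i}-\bar J_i\cdot\na\frac{\rho_i+\delta}{\bar\rho_i}\bigg)\dx\\
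 &\quad+\int_\Omega\bigg\{J_e\cdot\na\bigg(\frac{1}{\bar\theta}-\frac{1}{\theta+\delta}\bigg)+\bar J_e\cdot\na\bigg(\frac{1}{\bar\theta}-\frac{\theta+\delta}{\bar\theta^2}\bigg)\bigg\}\dx.
\end{align*}
We integrate in time and let $\delta\to0$. Then $H_\delta(0)\to0$, and $H(t)\le\liminf H_\delta(t)$ by Fatou's lemma. The only singular terms on the right are $J_i\cdot\na\rho_i/(\rho_i+\delta)$ and $J_e\cdot\na\theta/(\theta+\delta)^2$. They are dominated by the integrable functions $C|\bm F||\na\sqrt{\rho_i}|$ and $C(|\bm F|+|\na\log\theta|)|\na\log\theta|$, respectively. Since $\bar J_i\cdot\na(\rho_i/\bar\rho_i)=\rho_i\bar u_i\cdot\na\log(\rho_i/\bar\rho_i)$, the integrand converges to $R$.
\end{proof}

We estimate $R$ pointwise. Set $v_i=u_i-\bar u_i$, $\ell=\na\log\zeta$, and
$$
 X=|\bm\rho-\bar{\bm\rho}|+|\theta-\bar\theta|,\qquad Y=\bigg(\sum_{i=1}^n\rho_i|v_i|^2+|\ell|^2\bigg)^{1/2}.
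$$
The constants in the $O$-terms below are independent of $(x,t)$.

With $q=J_e/\theta$ and $\bar q=\bar J_e/\bar\theta$, the last two terms of $R$ equal
$$
 (q-\bar q)\cdot\ell+(1-\zeta)\big((q-\bar q)\cdot\na\log\bar\theta+\bar q\cdot\ell\big).
$$
Here $\bar q=O(1)$ and $1-\zeta=O(X)$. By \eqref{1.flux} and the local Lipschitz continuity of $\kappa$, we have $q-\bar q=-\kappa\ell+\sum_i\rho_iv_i/m_i+O(X)$. Hence
\begin{equation}\label{5.R}
 R=\sum_{i=1}^n\frac{\rho_iv_i}{m_i}\cdot\na\log\frac{\rho_i\theta}{\bar\rho_i\bar\theta}-\kappa|\ell|^2+O(XY+X^2).
\end{equation}

Next, we subtract the relations \eqref{5.ms} for the two solutions:
\begin{equation}\label{5.diff}
 \frac{1}{m_i}\na\log\frac{\rho_i\theta}{\bar\rho_i\bar\theta}=\xi-\bar\xi-\sum_{j=1}^nb_{ij}\rho_j(v_i-v_j)+O(X).
\end{equation}
Multiply \eqref{5.diff} by $m_i\rho_i$ and sum over $i$. Because $\sum_i\na\rho_i=\sum_i\na\bar\rho_i$, the left-hand side becomes $\sum_i(\bar\rho_i-\rho_i)\na\log\bar\rho_i+\rho\ell=O(X+Y)$. It follows that $\xi-\bar\xi=O(X+Y)$. Furthermore, $\sum_i\rho_iv_i=\sum_i(\bar\rho_i-\rho_i)\bar u_i=O(X)$.

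Inserting \eqref{5.diff} into \eqref{5.R}, we therefore obtain, with $y_i=\sqrt{\rho_i}v_i$,
$$
 R=-\bm y^TM\bm y-\kappa|\ell|^2+O(XY+X^2).
$$
By \eqref{3.M}, $\bm y^TM\bm y\ge b_*(\rho|\bm y|^2-|\sum_i\rho_iv_i|^2)\ge c|\bm y|^2-CX^2$. Thus Young's inequality gives $R\le-cY^2+C(XY+X^2)\le CX^2$.

Finally, $\rho_i$, $\bar\rho_i$, $\zeta$, and $\bar\theta$ are bounded from above, so Taylor's formula shows that $H\ge c\int_\Omega X^2\dx$. Lemma \ref{lem.rel} now yields
$$
 \int_\Omega X(t)^2\dx\le C\int_0^t\!\!\int_\Omega X^2\dx\dtau,
$$
and $X=0$ by Gronwall's lemma.
\qed

\end{document}
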